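\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage,hyperref}
\newcommand{\PP}{\mathbb P}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\M}{\mathcal M}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\N}{\mathcal N}
\newcommand{\J}{\mathcal J}
\newcommand{\G}{\mathcal G}
\newcommand{\C}{\mathcal C}
\newcommand{\K}{\mathcal K}
\newcommand{\T}{\mathcal T}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\NR}{\mathcal{NR}}
\newcommand{\RR}{\mathcal{RR}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\br}[1]{\left\langle #1\right\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title[Elliptic curves with fixed $j$-invariant]{A closed formula for characteristic numbers of elliptic curves with fixed $j$-invariant}
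\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short solution to the characteristic number problem for elliptic curves with fixed $j$-invariant in $\PP^r$, and for rational nodal curves with a condition on the node. Nguyen solved this problem by a system of recursions, made explicit for $r\le5$. We obtain one formula for all $r$, in terms of the logarithm of a generating series of genus zero numbers. Nguyen's recursions follow from the same lemmas.
\end{abstract}
\maketitle

\section{Introduction}

The characteristic numbers of a family of curves in $\PP^r$ count the members that meet given general linear spaces and touch given general hyperplanes. For rational curves, Kontsevich and Manin \cite{KM} treated incidence conditions and Pandharipande \cite{P1} added tangencies; see also \cite{GKP}.

This note concerns elliptic curves with fixed $j$-invariant, and the rational nodal curves to which they degenerate. With incidence conditions only, they were counted in the plane by Pandharipande \cite{P2}, and in higher dimension by Ionel \cite{I} and Zinger \cite{Z}, who used analytic methods. Ran \cite{R} counted the nodal curves in $\PP^3$ by a double point formula. Nguyen \cite{N} gave an algebraic solution that allows tangencies and a condition on the node. That algorithm reduces nodal curves to pairs of curves meeting twice, and these to curves with conditions on a tangent line. The last problem needs a tower of blowups whose height grows with $r$, and is worked out for $r\le5$.

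We show that, for every $r$, the generating series of the nodal numbers is
\[
\sum_{i=1}^r h^{r-i}\,[z^{-2}]\frac{\partial F}{\partial t_i}\;-\;[z^0]\,(z+h)^{r+1}\log F,
\]
where $F$ is a series of one-point genus zero numbers (Theorem \ref{main}). We deduce the numbers for fixed $j$ (Theorem \ref{fixedj}) and give a terminating recursion for $F$ (Proposition \ref{algo}). Without tangencies or a node condition, expanding the logarithm gives Zinger's formula \cite[Theorem 1.1]{Z}.

The proof takes place on the space of two-pointed rational maps. We pull back the diagonal of $\PP^r\times\PP^r$ and do not resolve the excess locus. A dimension count lists the components of its normal cone (Section 3). Only one excess component contributes, and restricting the cone to the divisor where the two points collide evaluates it (Section 4). The proof is complete in Section 5. Section 6 is a supplement that recovers the recursions of \cite{N}.

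The two theorems use only basic facts on stable maps \cite{FP} and intersection theory \cite{F,Vi}. To compute $F$ we use the genus zero results of \cite{KM,P1}, as \cite{N} does. We use no result of \cite{I,N,Z}.

Several ideas are borrowed. Subtracting a boundary term from a diagonal class is the approach of \cite{I,R,Z}, and the blowup of the diagonal appears in \cite{N}. The degeneration to $j=\infty$ comes from \cite{P2,Z}. The genus one case of Lemma \ref{contract}, and the idea of proving it by contraction, are Vakil's \cite[Lemma 5.9]{V}. Finer descriptions of contracted components are given in \cite{HL,Z}, and a splitting of the genus one virtual class along them in \cite{CM}. Proposition \ref{log} is close in spirit to the expansions of powers of $\psi$ in \cite{KLZ}.

\section{Definitions and Notations}

The ground field is algebraically closed of characteristic zero, $r\ge2$ and $d\ge1$. Chow groups have rational coefficients, and $h$ is the hyperplane class of $\PP^r$.

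\subsection{Spaces of stable maps}
Put $\M_d=\Mb_{0,\{A\}}(r,d)$ and $\X=\X_d=\Mb_{0,\{A,B\}}(r,d)$. These are smooth, proper, irreducible stacks, and
\[
\dim\X=\dim\M_d+1=(r+1)d+r-1.
\]
Maps whose source has $n$ nodes form a smooth locus of codimension $n$, cut out locally by the smoothing parameters of the nodes \cite{FP}. We write $\LL_A=\ev_A^*h$, and $\psi$ for the cotangent class on $\M_d$. Let $D\subset\X$ be the divisor where $A$ and $B$ lie on a contracted component with a single node. It is isomorphic to $\M_d$, with normal class $-\psi$.

\subsection{Constraints}
For a family of curves $\pi:\C\to\mathcal F$ with a map $\gamma:\C\to\PP^r$, put
\[
\HH_c=\pi_*\gamma^*h^c,\qquad \T=\pi_*\big(\gamma^*h\cdot(\gamma^*h+c_1(\omega_\pi))\big).
\]
These are the classes of incidence to a subspace of codimension $c$ and of tangency to a hyperplane. They are compatible with forgetting markings, and $\HH_0=0$, $\HH_1=d$. A \emph{constraint} is a tuple $\Delta=(\Delta(0),\dots,\Delta(r))$. We put
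\[
[\Delta]=\T^{\Delta(0)}\prod_{c=1}^r\HH_c^{\Delta(c)},\qquad
\#(\mathcal F,\Delta)=\int_{\mathcal F}[\Delta],\qquad
\#(\mathcal F,\Delta,k)=\int_{\mathcal F}[\Delta]\,\LL_A^k .
\]
A given stable map is transverse to a general hyperplane, and the codimension $c$ subspaces that meet it have codimension $c-1$ in the Grassmannian. So general constraints cut both $\mathcal F$ and its boundary properly, and these integrals are the stack-theoretic counts of \cite{N}.

Gluing two marked points with the same image twists $\omega_\pi$ by both points. This gives the \emph{gluing rule}: $\HH_c$ is unchanged and $\T$ increases by $2\LL$, where $\LL$ is the pullback of $h$ at the new node. A contracted curve of genus zero has $\HH_c=0$ and $\T=-2\LL$.

\subsection{The stacks $\N$ and $\J$}
Let $\N=\N(r,d)\subset\X$ be the closure of the locus of maps with smooth source and $\gamma(A)=\gamma(B)$. The branches of the node are ordered, so the number of nodal curves is $\frac12\#(\N,\Delta,k)$. Let $\J_j(r,d)\subset\Mb_{1,0}(r,d)$ be the closure of the locus of maps whose source is smooth with invariant $j$. Both stacks carry the reduced structure.

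\subsection{Generating series}
Put
\[
\Omega=\exp\Big(t_0(\T+2\LL_A)+\sum_{c=1}^r t_c\HH_c\Big).
\]
Given for each $d\geq1$ a class $\alpha$ on a space of degree $d$ maps with a marking $A$, write
\[
\br{\alpha}=\sum_{d\ge1}q^d\,(\ev_A)_*(\Omega\,\alpha)\ \in\ A^*(\PP^r)[[q,t_0,\dots,t_r]].
\]
Thus $\#(\N(r,d),\Delta,k)$ is the coefficient of $q^dh^{r-k}\prod_c t_c^{\Delta(c)}/\Delta(c)!$ in $e^{-2t_0h}\br{[\N]}$. Our genus zero series is formed on the spaces $\M_d$:
\[
F=1+\br{\frac1{z(z-\psi)}}.
\]
Fractions are expanded in powers of $1/z$. The symbol $[z^m]$ extracts a coefficient, and $\equiv$ means equality modulo $z^{-r-1}$.

\section{Maps with a contracted subcurve}

Let $\gamma:C\to\PP^r$ be a stable map of positive degree and genus $g\le1$. A \emph{ghost} is a connected component $Z$ of the union of the contracted components, such that $Z$ has arithmetic genus $g$. The rest of $C$ consists of connected genus zero curves $C_1,\dots,C_k$, the \emph{branches}, each meeting $Z$ in one point $P_i$. Let $w_i\in T_{\gamma(Z)}\PP^r$ be the image of a nonzero tangent vector to $C_i$ at $P_i$. We call $Z$ \emph{degenerate} if $w_1,\dots,w_k$ are linearly dependent.

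\begin{lemma}\label{dim}
The $k$ pointed branches of a degenerate ghost, with their maps, depend on at most $(r+1)d-k-1$ parameters, and on fewer if a branch is reducible.
\end{lemma}

\begin{proof}
Tuples of $k$ one-pointed maps with total degree $d$ and a common marked image depend on $(r+1)d+r-2k$ parameters, and on fewer if a source is reducible. This suffices for $k>r$.

Let $k\le r$. Fix the pointed sources, the degrees of their components and the common image $[1:0:\dots:0]$. The map on $C_i$ is given by sections $s_0,\dots,s_r$ of a fixed line bundle, with values $1,0,\dots,0$ at $P_i$. This bundle has nonnegative degree on every component and positive degree on the one through $P_i$. So the derivatives of $s_1,\dots,s_r$ at $P_i$ can be prescribed freely. The $r\times k$ matrix $(w_i)$ is therefore a surjective linear function of the sections, and it drops rank in codimension $r-k+1$.
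\end{proof}

\begin{lemma}\label{contract}
Let $\gamma:\C\to\PP^r$ be a family of stable maps of genus $g\le1$ over a discrete valuation ring $R$, with smooth generic source. Suppose that the special fibre has a nondegenerate ghost $Z$. Then $g=0$. If two markings $A,B$ meet $Z$, then $\gamma(A)\ne\gamma(B)$ on the generic fibre, and the limit of the line joining them has direction in the span of $w_1,\dots,w_k$.
\end{lemma}

\begin{proof}
The surface $\C$ is normal. The Stein factorization of $\C\to\PP^r_R$ contracts $Z$ to a point $p$, and is an isomorphism over a punctured neighbourhood of $p$. Glue a neighbourhood of $p$ to $\C\setminus Z$. We get a normal surface $\C'$, proper and flat over $R$, through which $\gamma$ factors. Its special fibre $C'$ is reduced away from $p$ and has no embedded points, so it is reduced.

Let $C''$ be the union of the branches, joined at the $P_i$ like the coordinate axes in $k$-space. There is a finite bijection $C''\to C'$ which is an isomorphism away from $p$. The tangent space of $C''$ at the joining point is $\bigoplus T_{P_i}C_i$, and by hypothesis it injects into $T\PP^r$. Hence $C''\to C'$ is a closed immersion, and so an isomorphism. Flatness gives $1-g=\chi(\mathcal O_{C''})=1$.

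The union of the sections $A$ and $B$ in $\C'$ is flat of length two over $R$. Its special fibre is a tangent direction of $C'$ at $p$, which $\gamma$ embeds as a direction in the span of the $w_i$. By Nakayama's lemma $\gamma$ embeds the whole union in $\PP^r_R$. Both remaining claims follow.
\end{proof}

Let $\Y\subset\X$ be the scheme-theoretic preimage of the diagonal under $(\ev_A,\ev_B)$. Let $\N^\circ\subset\Y$ be the open set where $A$ and $B$ do not lie on a common ghost. At a point of $\N^\circ$, the chain of components from $A$ to $B$ has positive degree. So sections of $\gamma^*\mathcal O(1)$ take arbitrary values at $A$ and $B$, and by the Euler sequence so do sections of $\gamma^*T\PP^r$. Thus $(\ev_A,\ev_B)$ is a submersion there, even with the pointed source held fixed. It follows that $\N^\circ$ is smooth of codimension $r$ and transverse to all boundary strata. In particular its closure is $\N$.

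Let $b:\widetilde\X\to\X$ be the blowup along $\Y$, that is, the closure of the graph of the secant line through $\gamma(A)$ and $\gamma(B)$. Its exceptional divisor $E$ lies in the bundle of directions $\PP(\ev_A^*T\PP^r)$, and $\mathcal O(E)|_E$ is the tautological line bundle.

Call $\gamma\in\X$ a \emph{$k$-comb} if $A$ and $B$ lie on an irreducible ghost with $k$ irreducible branches. Let $E_k$ be the closure of the set of pairs $(\gamma,\ell)$, where $\gamma$ is a nondegenerate $k$-comb and $\ell$ is a direction in the span of the $w_i$. Let $E_\N$ be the closure of $b^{-1}(\N^\circ)$.

\begin{proposition}\label{cone}
As cycles, $[E]=[E_\N]+[E_1]+\dots+[E_r]$ and $[b^*D]=[E_1]$.
\end{proposition}

\begin{proof}
Every component of $E$ has dimension $\dim\X-1$. Over $\N^\circ$, the divisor $E$ is a reduced $\PP^{r-1}$-bundle. At any other point of $\Y$, the markings lie on a ghost, say with $k$ branches.

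The pointed ghost has at most $k-1$ moduli. By Lemma \ref{dim}, the maps for which it is degenerate have codimension at least $r+1$ in $\X$. The fibres of $E$ have dimension at most $r-1$, so no component of $E$ lies over this locus.

Over a nondegenerate ghost, Lemma \ref{contract} confines the fibre of $E$ to the $\PP^{k-1}$ spanned by the $w_i$. So a component of $E$ must lie over a locus of codimension at most $k$. The source already has $k$ nodes $P_i$. Hence the general map in this locus is a $k$-comb, and the component belongs to $E_k$.

It remains to show that, near a nondegenerate $k$-comb, $\Y$ equals the smooth locus of $k$-combs as a scheme. Then $E_k$ occurs with multiplicity one. Take a first order deformation of the comb, and use affine coordinates centred at $\gamma(Z)$. Near $P_i$ the source is $xy=\epsilon\tau_i$, with $x$ a coordinate on $Z$, and
\[
\gamma=y\,w_i+y^2(\cdots)+\epsilon(\cdots).
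\]
Substitute $y=\epsilon\tau_i/x$. On $Z$ minus the nodes we get $\gamma=\epsilon u$, where $u$ is regular and has polar part $\tau_iw_i/x$ at $P_i$. So $u=\text{const}+\sum\tau_iu_iw_i$, where $u_i$ is a function of degree one on $Z\cong\PP^1$. Now $u_i(A)\ne u_i(B)$ and the $w_i$ are independent. Hence $u(A)=u(B)$ forces all $\tau_i=0$. Thus $\Y$ contains the locus of $k$-combs and has the same tangent space, as required.

Finally, $D\subset\Y$, and $E_1$ is the only component of $E$ that maps into $D$. At a general point of $D$ we have $\Y=D$, so $b$ is an isomorphism there. This gives $[b^*D]=[E_1]$.
\end{proof}

\section{Counting rational curves with conditions on a tangent line}

Let $\G_d\subset\PP(\ev_A^*T\PP^r)$ be the closure, over $\M_d$, of the graph of the tangent direction at $A$. Let $\lambda$ be its tautological line bundle, and put
\[
\zeta=-c_1(\lambda),\qquad V=\br{\frac1{z-\zeta}}.
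\]
For positive integers $\mathbf d=(d_1,\dots,d_k)$ with sum $d$, let $\G_{\mathbf d}=\G_{d_1}\times_{\PP^r}\dots\times_{\PP^r}\G_{d_k}$. Attaching the $k$ maps to a contracted curve that carries $A$ and $B$ defines
\[
\iota_{\mathbf d}:\Mb_{0,k+2}\times\G_{\mathbf d}\to\X .
\]
By the gluing rule, $\iota_{\mathbf d}^*\Omega$ is the product of the classes $\Omega$ of the $k$ factors. By homogeneity, each $\G_d\to\PP^r$ is a locally trivial fibration. So for a class $\beta$ on $\Mb_{0,k+2}$,
\begin{equation}\label{product}
\br{\sum_{\mathbf d}(\iota_{\mathbf d})_*\Big(\beta\prod_{i=1}^k\frac1{z-\zeta_i}\Big)}=V^k\int_{\Mb_{0,k+2}}\beta .
\end{equation}

The Segre class of $\Y$ in $\X$, with its codimension $m$ part weighted by $z^{-m}$, is
\[
\sigma=b_*\frac{[E]}{z+E}
\]
\cite[Corollary 4.2.2]{F}. Splitting the numerator by Proposition \ref{cone} gives $\sigma=\sigma_\N+\sigma_1+\dots+\sigma_r$.

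\begin{lemma}\label{segre}
We have $\sigma_\N\equiv z^{-r}[\N]$ and
\[
\sigma_k\equiv\frac1{k!}\sum_{\mathbf d}(\iota_{\mathbf d})_*\prod_{i=1}^k\frac1{z-\zeta_i}\qquad(1\le k\le r).
\]
\end{lemma}

\begin{proof}
These statements concern classes of codimension at most $r$. So we may remove from $\X$ any closed set of codimension greater than $r$. After removing $\N\setminus\N^\circ$, the map $E_\N\to\N$ is a $\PP^{r-1}$-bundle, which gives the first claim.

The source of $\iota_{\mathbf d}$ has dimension $\dim\X-k$. By homogeneity each $\G_d\to\PP(T\PP^r)$ is flat, so the lines $\lambda_1,\dots,\lambda_k$ are dependent in codimension $r-k+1$. Remove the images of these loci from $\X$. The projective bundles $\PP(\lambda_1\oplus\dots\oplus\lambda_k)$ now map properly onto $E_k$. The total degree is $k!$, from ordering the branches, and $\mathcal O(-E)$ pulls back to $\mathcal O(1)$. On each bundle, $1/(z-c_1(\mathcal O(1)))$ pushes forward to $\prod 1/(z-\zeta_i)$.
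\end{proof}

\begin{proposition}\label{log}
$V\equiv z\log F$.
\end{proposition}

\begin{proof}
Since $[E_1]=[b^*D]$, the projection formula gives
\[
\sigma_1=D\cdot b_*\frac1{z+E}=\frac Dz\,(1-\sigma).
\]
We rearrange this as
\begin{equation}\label{collide}
\frac D{z+D}=\sigma_1+\frac D{z+D}\,(\sigma_2+\dots+\sigma_r+\sigma_\N)
\end{equation}
and apply $\br{\ }$. The left side gives $\br{1/(z-\psi)}=z(F-1)$. By Lemma \ref{segre}, $\br{\sigma_1}\equiv V$, and the term with $\sigma_\N$ is $\equiv0$.

For $k\ge2$, the divisor $D$ pulls back under $\iota_{\mathbf d}$ to the divisor $\Mb_{0,k+1}\subset\Mb_{0,k+2}$ where $A$ and $B$ collide. Its normal class is minus the cotangent class $\psi$ at the node, and $\int_{\Mb_{0,k+1}}\psi^{k-2}=1$. So $D/(z+D)$ has integral $z^{1-k}$ over $\Mb_{0,k+2}$. By Lemma \ref{segre} and \eqref{product}, equation \eqref{collide} becomes
\[
z(F-1)\equiv\sum_{k=1}^r z^{1-k}\,\frac{V^k}{k!}\equiv z\,(e^{V/z}-1).
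\]
Take logarithms.
\end{proof}

The condition that the tangent line meet a codimension two subspace has class $\zeta+2\LL_A$. Powers $\zeta^m$ with $m\ge r$ reduce to lower ones by the projective bundle relation. So Proposition \ref{log} also computes, for every $r$, the numbers with special tangent conditions of \cite[Section 4]{N}.

\section{Counting rational nodal curves and elliptic curves in $\PP^r$}

\begin{theorem}\label{main}
The characteristic numbers of rational nodal curves in $\PP^r$, with arbitrary incidence, tangency and node conditions, are given by
\[
\br{[\N]}=\sum_{i=1}^r h^{r-i}\,[z^{-2}]\frac{\partial F}{\partial t_i}\;-\;[z^0]\,(z+h)^{r+1}\log F .
\]
\end{theorem}

\begin{proof}
The class of the diagonal pulls back to $\delta=\sum_{i=0}^r\LL_A^{r-i}\LL_B^i$. By \cite[Proposition 6.1(a)]{F}, it is also the codimension $r$ part of $c(\ev_A^*T\PP^r)\cap s(\Y,\X)$. Put $c(z)=\sum_{i=0}^r\binom{r+1}ih^iz^{r-i}$. Then
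\begin{equation}\label{class}
\delta=[z^0]\,\ev_A^*c(z)\,\sigma=[\N]+[z^0]\,\ev_A^*c(z)\,(\sigma_1+\dots+\sigma_r).
\end{equation}
Apply $\br{\ }$. Forgetting $B$ turns $\LL_B^i$ into $\HH_i$, so $\br\delta$ is the first sum in the theorem. For $k\ge2$ the space $\Mb_{0,k+2}$ has positive dimension, so $\br{\sigma_k}\equiv0$ by Lemma \ref{segre} and \eqref{product} with $\beta=1$. Finally $\br{\sigma_1}\equiv z\log F$, and $z\,c(z)=(z+h)^{r+1}$ because $h^{r+1}=0$. The congruences suffice since $c(z)$ has degree $r$.
\end{proof}

The next formula is stated for general $j$ in \cite[Section 6]{N}.

\begin{theorem}\label{fixedj}
Let $a_j$ be $6$ for $j=0$, $4$ for $j=1728$, and $2$ otherwise. Let $\Delta_i$ be $\Delta$ with $i$ tangencies removed. Then
\[
\#(\J_j(r,d),\Delta)=\frac1{a_j}\sum_{i=0}^{\Delta(0)}2^i\binom{\Delta(0)}i\,\#(\N(r,d),\Delta_i,i).
\]
\end{theorem}

\begin{proof}
For $d=1$ both stacks are empty. For $d\geq2$, let $\mathcal E\subset\Mb_{1,0}(r,d)$ be the closure of the locus of maps with smooth source. It has dimension $(r+1)d$. We compare the fibres of the $j$-invariant $\mathcal E\to\PP^1$.

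By Lemma \ref{contract}, a ghost of a map in $\mathcal E$ is degenerate. A stable $k$-pointed genus one curve with given $j\in\PP^1$ has at most $k-1$ moduli. By Lemma \ref{dim}, the maps with a ghost meet each fibre in dimension at most $(r+1)d-2$. So they contain no component of a fibre.

If $\gamma$ has no ghost, then $\gamma^*\mathcal O(1)$ has positive degree on the minimal genus one subcurve. Hence $H^1(\gamma^*\mathcal O(1))=0$ and $H^1(\gamma^*T\PP^r)=0$, and $\mathcal E$ is smooth at $\gamma$ over the stack of nodal genus one curves. On that stack, the fibre over a finite value $j$ has multiplicity $a_j/2$, and its general member is smooth. The fibre over $\infty$ is reduced, and its general member is irreducible with one node.

So the fibre of $\mathcal E$ over $j$ is $\frac{a_j}2[\J_j]$. The fibre over $\infty$ is $\frac12\nu_*[\N]$, where $\nu$ is the degree two map that glues $A$ to $B$. The two fibres are rationally equivalent. The gluing rule gives $\nu^*\HH_c=\HH_c$ and $\nu^*\T=\T+2\LL_A$, and the formula follows.
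\end{proof}

Both formulas are effective, by the following standard genus zero computation.

\begin{proposition}\label{algo}
The numbers $\int_{\M_d}\psi^a\LL_A^k[\Delta]$, and hence $F$, are computed by a terminating recursion.
\end{proposition}

\begin{proof}
For $d_1+d_2=d$ with $d_i>0$, let $\K_{d_1,d_2}\subset\M_d$ be the boundary divisor with $A$ on the side of degree $d_1$. By \cite[Lemmas 2.2.2 and 2.3.1]{P1},
\begin{equation}\label{divisors}
\psi=\frac{\HH_2}{d^2}-\frac{2\LL_A}d+\sum\frac{d_2^2}{d^2}\K_{d_1,d_2},\qquad
\T=\frac{d-1}d\HH_2+\sum\frac{d_1d_2}d\K_{d_1,d_2}.
\end{equation}
Substitute one of these for a factor $\psi$ or $\T$. The terms without $\K$ have smaller $a+\Delta(0)$.

Each boundary term is an integral over $\Mb_{0,\{A,C\}}(r,d_1)\times_{\PP^r}\Mb_{0,\{C\}}(r,d_2)$. Split it using the gluing rule and the class of the diagonal. On the first factor, forgetting $C$ sends $\psi_A^a\LL_C^i$ to $\psi^a\HH_i+\psi^{a-1}\LL_A^i$, where the last term is absent if $a=0$. This leaves products of numbers of the same kind in lower degree.

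The process ends with $a=\Delta(0)=0$. These are the genus zero Gromov--Witten invariants of $\PP^r$, which the recursion of \cite{KM} computes from the one line through two points.
\end{proof}

\begin{example}
For $r=2$, Theorem \ref{main} reads $\br{[\N]}=\br{\HH_2+(d-3)\LL_A-\psi}$. Impose $3d-1$ points. Each rational curve through them contributes $d(d-3)+2=2\binom{d-1}2$, which is twice its number of nodes.
\end{example}

\begin{example}
For $r=3$ the quadratic term of the logarithm appears:
\[
\br{[\N]}=\br{\HH_3+\LL_A\HH_2+(d-6)\LL_A^2-4\LL_A\psi-\psi^2}+\tfrac12\br1^2 .
\]
Put no condition on the node and forget $A$. Let $\K$ be the boundary of $\Mb_{0,0}(3,d)$. Then $\LL_A\psi$ pushes forward to $\T-\HH_2$, and $\psi^2$ to $-\K$ \cite[Lemma 2.1.2]{P1}. The last term contributes $\K$. So nodal curves are counted by the divisor $(d-1)\HH_2-2\T+\K$. For $d=3$ this is $\HH_2-\T/2$, by \eqref{divisors}. Schubert's numbers of twisted cubics \cite{S} then give the following values, which agree with \cite[Table 11]{N}.
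\begin{center}
\medskip
\begin{tabular}{|l|c|c|c|c|c|}
\hline
Tangent planes $m$ & 0&1&2&3&4\\ \hline
Twisted cubics, $12-m$ lines &80160&134400&209760&297280&375296\\ \hline
Nodal cubics, $11-m$ lines &12960&29520&61120&109632&\\ \hline
\end{tabular}

\medskip
Table 1. Cubics in $\PP^3$.
\end{center}
\end{example}

\section{Counting reducible curves}

The results above do not depend on this section. Here we recover the two recursions of \cite{N} and the counts of two-nodal curves on which they rest.

Let $d_1+d_2=d$ with $d_i>0$. Let $\NR(d_1,d_2)$ and $\RR_2(d_1,d_2)$ be the closures of the intersections of $\N^\circ$ with the boundary divisors $(AB,d_1\,\|\,d_2)$ and $(A,d_1\,\|\,B,d_2)$, respectively. Primes and double primes denote classes of the first and second side. For a set $S$ of extra markings, let $\N^S$ be the preimage of $\N$ in $\Mb_{0,\{A,B\}\cup S}(r,d)$.

\begin{lemma}\label{boundary}
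Let $\K$ be a boundary divisor other than $(AB,0\,\|\,S,d)$. Then $\K$ meets $\N^S$ transversally over $\N^\circ$. The other components of $\K\cap\N^S$ contribute zero to every integral of the classes $\LL$, $\HH_c$, $\T$.
\end{lemma}

\begin{proof}
Transversality follows as in Section 3. Any other component $W$ is a component of the preimage of a divisor of $\N$ lying outside $\N^\circ$. By Lemma \ref{contract}, the maps in this divisor have $A$ and $B$ on a degenerate ghost. Its dimension $(r+1)d-2$ is the largest that Lemma \ref{dim} allows. So its general point is a comb, and the moduli of the ghost vary freely. A general point of $W$ is such a comb with the points of $S$ in general position on its components.

If the ghost has only three special points, this point of $W$ lies on no boundary divisor except the excluded one. Otherwise the ghost has moduli. The integrand is pulled back from the space of branches, so its integral over $W$ vanishes.
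\end{proof}

\begin{corollary}\label{recursions}
Let $\alpha=[\Delta]\LL_A^k$, and let the sums run over ordered pairs $(d_1,d_2)$.

\noindent{\rm(i)} For positive integers $a,b,c,e$, the following is unchanged when $b$ and $c$ are exchanged:
\begin{multline*}
\int_\N\alpha\,(\HH_{a+b}\HH_c\HH_e+\HH_a\HH_b\HH_{c+e})
+2\sum\int_{\RR_2}\alpha\,\HH'_a\HH'_b\HH''_c\HH''_e\\
+\sum\int_{\NR}\alpha\,(\HH'_a\HH'_b\HH''_c\HH''_e+\HH''_a\HH''_b\HH'_c\HH'_e).
\end{multline*}
{\rm(ii)} We have
\[
\int_\N\alpha\,\T=\frac{d-1}d\int_\N\alpha\,\HH_2+\sum\frac{d_1d_2}d\Big(\int_{\NR}\alpha+\int_{\RR_2}\alpha\Big).
\]
\end{corollary}

\begin{proof}
For (i), take $S=\{1,2,3,4\}$. Pull back $(12\,\|\,34)=(13\,\|\,24)$ from $\Mb_{0,4}$ to $\N^S$, multiply by $\alpha\LL_1^a\LL_2^b\LL_3^c\LL_4^e$, and apply Lemma \ref{boundary}. Divisors with both degrees positive give the two sums. A side of degree zero carrying neither $A$ nor $B$ merges two conditions, which gives the first integral. If it carries one of $A,B$, it has four special points and contributes zero. If it carries both, the divisor has no point over $\N^\circ$.

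For (ii), pull back the second relation of \eqref{divisors} to $\N$ and apply Lemma \ref{boundary} with $S$ empty.
\end{proof}

Part (i), with $a=1$ and $b<c,e$, solved for its first term, is \cite[Theorem 6.1]{N}. Each other term on $\N$ then has fewer non-hyperplane conditions or a larger sum of squared codimensions, so it comes earlier in the ordering used there. Part (ii) is \cite[Theorem 6.2]{N}. The weights $d_1d_2/d$ occur in the divisor relation used in \cite{N}, but are missing from the printed statement.

Finally, take two sets of variables $(q',t')$ and $(q'',t'')$, with series $F',F''$ and $V',V''$. Let $\K=\Mb_{0,\{A,C\}}(r,d_1)\times_{\PP^r}\Mb_{0,\{B,C\}}(r,d_2)$. Let $\Omega'$ and $\Omega''$ be the classes of its two sides, formed with the markings $A$ and $B$.

\begin{corollary}
For $l\ge0$,
\[
\sum_{d_1,d_2}(q')^{d_1}(q'')^{d_2}(\ev_A)_*\Big(\Omega'\Omega''\LL_C^l\,\big(\delta\,[\K]-[\RR_2]\big)\Big)
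=h^l\,[z^0]\,z(z+h)^{r+1}\log F'\log F''.
\]
\end{corollary}

\begin{proof}
Pull back \eqref{class} to $\K$. No comb lies in the image of $\K$, so the proof of Lemma \ref{boundary} shows that $[\N]$ pulls back to $[\RR_2]$. The class $\sigma_1$ is supported on $D$, which $\K$ misses. For $k\ge2$, the preimage of $\K$ under $\iota_{\mathbf d}$ consists of boundary divisors of the factor $\Mb_{0,k+2}$. There is one for each division of the branches between $A$ and $B$ with degrees $d_1,d_2$. These have positive dimension, and so contribute zero, unless $k=2$. For $k=2$ the two orderings of the branches cancel the factor $1/2$ in Lemma \ref{segre}, leaving $h^l[z^0]\,c(z)V'V''$. Apply Proposition \ref{log}.
\end{proof}

The terms involving $\delta\,[\K]$ split into products of genus zero characteristic numbers. So this determines the two-nodal numbers for every $r$.

\end{document}
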